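\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathscr D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\OD}{\mathcal O_D}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Oort's conjecture for polarizations of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Viehmann, conjectured by Oort, a generic principally polarized supersingular abelian variety of dimension $g\geq2$ has automorphism group $\{\pm1\}$, with three exceptions in characteristic $2$. We remove the hypothesis that the polarization is principal. In every odd characteristic, for all $g\geq4$ and polarizations of any degree, the generic automorphism group is $\{\pm1\}$ on each component of the supersingular locus. For $g=2,3$ we determine all exceptions. In characteristic $2$ we extend Viehmann's theorem to several classes of inseparable polarizations, and we show that the statement for arbitrary degree is false for $g=5$ and $g=6$.
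\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and integers $g\geq2$ and $d\geq1$. Let $\mathscr A_{g,d}$ be the moduli stack over $\overline{\F}_p$ of $g$-dimensional abelian varieties with a polarization of degree $d^2$, and let $\mathscr S_{g,d}$ be its supersingular locus. The points $(A,\lambda)$ with $\Aut(A,\lambda)=\{\pm1\}$ form an open substack of $\mathscr S_{g,d}$. We say that \emph{Oort's conjecture holds for $(g,d,p)$} if this substack is dense. The original conjecture \cite[Problem 4]{EMO} is the case $d=1$, which is now well understood.

\begin{itemize}
\item For odd $p$, the case $g=2$ is due to Ibukiyama \cite{Ib} and Karemaker--Pries \cite{KP}, the case $g=3$ to Karemaker--Yobuko--Yu \cite{KYY}, and the case $g=4$ to Karemaker--Yu \cite{KY1} and Dragutinovi\'c \cite{Dr}. For $p=2$ these three cases are false \cite{Ib,KYY,KY1}. The paper \cite{KY1} also treats even $g$ for $p\geq5$.
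\item Viehmann \cite{V2} proved the conjecture for all $(g,p)\neq(2,2),(3,2),(4,2)$. A second proof for odd $p$ is given in \cite{KY2}, and an analogue for split unitary Shimura varieties in \cite{PSV}.
\item Shimada and Takamatsu \cite{ST1,ST2} treated smaller strata of $\mathscr S_{g,1}$ and computed the dimension of the locus with extra automorphisms.
\end{itemize}

In this paper we allow any $d$. In odd characteristic we obtain a complete answer.

\begin{thm}\label{thmodd}
Let $p$ be odd. Oort's conjecture holds for $(g,d,p)$ except in the following cases, in which it fails:
\begin{enumerate}
\item $g=2$, $p\mid d$ and $p\not\equiv1\pmod{12}$;
\item $g=2$, $p=3$ and $d\equiv2\pmod 3$;
\item $g=3$, $v_p(d)=1$ and $p\not\equiv1\pmod{12}$.
\end{enumerate}
In particular, it holds for all $g\geq4$ and all $d$.
\end{thm}

For $p=2$, Viehmann's bound $g\geq5$ does not carry over to arbitrary degree.

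\begin{thm}\label{thmtwo}
Let $p=2$ and $n=v_2(d)$. Let $(A,\lambda)$ be a geometric generic point of an irreducible component of $\mathscr S_{g,d}$. If $g\geq4$, then $\Aut(A,\lambda)$ is a $2$-group. It equals $\{\pm1\}$ in each of the following cases:
\begin{enumerate}
\item $g\geq5$ and $A$ has $a$-number $1$;
\item $g\geq6$ and $\ker(\lambda)\cap A[2]$ has order at most $4$;
\item $g\geq4n^2+11$.
\end{enumerate}
Oort's conjecture fails if $n=1$ and $g\leq5$, and if $n=2$ and $g=6$.
\end{thm}

For odd $d$ the generic $a$-number is $1$ by \cite{LO,V1}, so the two theorems contain the main theorem of \cite{V2}. For $p=2$ and $d\equiv2\pmod4$, they show that the conjecture holds exactly when $g\geq6$. For $p=2$ and $4\mid d$ our result is incomplete: we do not know whether there is a bound on $g$ that is independent of $d$.

The proof in \cite{V2} uses that all components of the relevant Rapoport--Zink space are translates of one component, on which the $a$-number is generically $1$ and explicit coordinates are available. None of this persists when $p\mid d$. The components can have various dimensions \cite{LO,Oo}, and their generic $a$-number can exceed $1$. We therefore do not describe the components. Instead we construct families through an arbitrary point. If the point lies on only one component, then a generic automorphism must preserve every member of these families, and this turns out to be too strong a condition.

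The families come from reduction to a Levi subgroup, a method used for affine Deligne--Lusztig varieties in \cite{GHKR} and for self-dual Dieudonn\'e lattices in \cite{V1}. For inseparable polarizations the fibre dimension of this reduction jumps, and the main work is to control the jumps. As in \cite{ST2}, we decompose along an automorphism of prime order and study how the two parts are glued. Our congruence arguments follow the approach of \cite{KYY,KY1}, and the counterexamples are variants of the families of Moret-Bailly \cite{MB} and Li--Oort \cite{LO}.

Section \ref{secref} translates the problem into one about lattices. Section \ref{secfam} constructs the families, and Section \ref{secend} derives restrictions on the endomorphisms that exist along a whole component. The theorems are proved in Sections \ref{secodd} and \ref{sectwo}.

\section{Reformulation}\label{secref}

We may work over an uncountable algebraically closed field $k$ of characteristic $p$. Let $W=W(k)$, with Frobenius $\sigma$, and let $\D=W[F,V]$ be the Dieudonn\'e ring. Let $N$ be a supersingular isocrystal of dimension $2g$. We call $g$ its \emph{rank} and allow $g\leq 1$ in inductions. A \emph{line} is a sub-isocrystal of rank one, and a \emph{lattice} is a Dieudonn\'e lattice.

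Put $\tau=V^{-1}F$. The vectors fixed by $\tau$ are called \emph{rational}. They form a $g$-dimensional left vector space $N^\tau$ over the quaternion division algebra $D=\Q_{p^2}[F]$, where $F^2=p$. Its maximal order is $\OD=\Z_{p^2}[F]$. For a lattice $P$ let $a(P)=\dim P/(FP+VP)$, and let $P_\tau$ be the smallest $\tau$-stable lattice containing $P$. We call $P$ \emph{superspecial} if $P=P_\tau$. Equivalently $a(P)=g$, or $P$ is generated by rational vectors. There are countably many such lattices. The lattices in a line form a single chain $(F^iP)_{i\in\Z}$, and each is isomorphic to $\E=\D/\D(F-V)$. A Dieudonn\'e module of length two on which $F$ and $V$ are nilpotent and non-zero is isomorphic to $\E/p$.

Let $\langle\cdot,\cdot\rangle$ be a non-degenerate alternating form on $N$ with $\langle Fx,y\rangle=\langle x,Vy\rangle^\sigma$. Write $P^\vee$ for dual lattices, $*$ for the adjoint involution on $\End(N)$, and $J$ for the group of automorphisms of $N$ preserving the form. Fix $\eta\in\Z_{p^2}^\times$ with $\eta^\sigma=-\eta$. Then
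$$h(x,y)=(\langle x,Fy\rangle+\langle x,y\rangle F)\,\eta$$
is a hermitian form on $N^\tau$. We use the following facts from \cite{Ja}. The form is determined by $g$, and it is isotropic if $g\geq2$. Every superspecial lattice is an orthogonal sum of lattices of rank one and hyperbolic planes. Two orthogonal lattices of rank one and of the same scale form a hyperbolic plane.

A lattice $M$ is \emph{integral} if $M\subseteq M^\vee$. In that case put $K(M)=M^\vee/M$. The integral lattices form a closed subscheme $\cN=\cN(N)$ of the Witt vector affine Grassmannian \cite{Zh,BS}. It is the perfection of a closed subscheme of the reduced Rapoport--Zink space of $N$. From now on all schemes and algebraic groups are perfect. We have $\cN=\coprod_{n\geq0}\cN_n$, where $K(M)$ has length $2n$ on $\cN_n$.

Let $n=v_p(d)$ and let $E$ be a supersingular elliptic curve. Let $\lambda_0$ be a $p$-power multiple of a polarization on $E^g$ whose degree is $d^2$ up to a power of $p$, and identify the rational covariant Dieudonn\'e module of $(E^g,\lambda_0)$ with $N$. Each $M\in\cN_n$ then defines a point $(A_M,\lambda_M)$ of $\mathscr S_{g,d}$, and $K(M)$ is the Dieudonn\'e module of the $p$-part of $\ker\lambda_M$. As $\lambda_0$ varies we get countably many morphisms $\cN_n\to\mathscr S_{g,d}$, as in \cite[Ch.~6]{RZ}. They have countable fibres. They are jointly surjective, because every supersingular abelian variety of dimension $g\geq2$ is $p$-power isogenous to $E^g$. The group $\Aut(A_M,\lambda_M)$ is the stabilizer of $M$ in the countable group $\Gamma\subset J$ of $p$-power self-quasi-isogenies of $(E^g,\lambda_0)$.

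We say that $j\in J$ \emph{fixes} a subset of $\cN$ if it fixes each of its points. Since $k$ is uncountable and fixed loci are closed, the previous paragraph gives the following.

\begin{lemma}\label{lemred}
Every irreducible component of $\mathscr S_{g,d}$ is dominated, for some $\lambda_0$, by an irreducible component $C$ of $\cN_n$. Its generic automorphism group is the finite subgroup of $\Gamma$ fixing $C$. For every $\lambda_0$, each component of $\cN_n$ of maximal dimension dominates a component of $\mathscr S_{g,d}$.
\end{lemma}

Throughout, $C$ denotes an irreducible component of $\cN_n$. A \emph{general} point of $C$ is a point of a sufficiently small dense open subset. Such a point lies on no other component. Hence \emph{every irreducible family in $\cN$ through a general point of $C$ lies in $C$}, and its general member is again general in $C$. We use this constantly.

\section{Families through a lattice}\label{secfam}

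\subsection{The kernel of $F-V$}
Let $Q$ be a subquotient of $N$ of finite length. We regard it as a connected algebraic group, whose dimension is its length. Write $Q[F-V]$ for the kernel of $F-V$, and put $\soc Q=\ker F\cap\ker V$. For $e\geq0$ set
\begin{gather*}
s(Q)=\dim\soc Q,\qquad \chi_e(Q)=\dim Q/((F-V)Q+F^eQ),\\
\chi(Q)=\dim Q/(F-V)Q=\dim Q[F-V].
\end{gather*}
Thus $0=\chi_0\leq\chi_1\leq\chi_2\leq\dots\leq\chi$, and $\chi_1(Q)>0$ if $Q\neq0$.

\begin{lemma}\label{lemchi}
\begin{enumerate}
\item The number $\chi$ does not increase on passing to subquotients. The numbers $s$ and $\chi-s$ do not increase on passing to submodules.
\item We have $\chi_e(Q)=\chi(Q)$ if and only if $F^eQ\subseteq(F-V)Q$. If $\chi_1(Q)=\chi_2(Q)$, then $\chi_1(Q)=\chi(Q)$.
\item If $Q=K(M)$, then $s(Q)=\chi_1(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) use the two descriptions of $\chi$ and the formula $\chi-s=\dim F(Q[F-V])$. The first part of (2) holds because the groups involved are connected. For the same reason $\chi_1=\chi_2$ gives $FQ\subseteq(F-V)Q+F^2Q$, which we iterate. Part (3) follows from the self-duality of $K(M)$.
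\end{proof}

For a lattice $P$ in a supersingular isocrystal $N$ of rank $r$, put
$$B(P)=(N/P)[F-V]=\Hom_\D(\E,N/P).$$
This is an algebraic group with countably many components, and an $\OD$-module. Let $B^0(P)$ be its identity component.

\begin{lemma}\label{lemB}
\begin{enumerate}
\item The functor $B$ preserves short exact sequences of lattices, and $\dim B(P)=r$.
\item For $P\subseteq P_1$ with $Q=P_1/P$ of finite length, the map $B(P)\to B(P_1)$ has kernel $Q[F-V]$ and cokernel $Q/(F-V)Q$.
\item The kernel of $F$ on $B(P)$ has dimension $a(P)$. Hence $FB^0(P)=0$ if and only if $P$ is superspecial. In that case $B^0(P)=F^{-1}P/P$, and every coset of $B^0(P)$ contains a rational vector.
\item A connected $F$-stable subgroup of $B(P)$ of dimension $i$ is killed by $F^i$.
\item If a homomorphism of lattices $\eps\colon P\to P_1$ kills $B^0(P)$, then $\eps F^{-1}P_\tau\subseteq P_1$.
\end{enumerate}
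\end{lemma}
\begin{proof}
The map $F-V=V(\tau-1)$ is surjective on $N$, so the snake lemma gives the exactness and (2). If $P$ is superspecial, then $F-V$ maps $F^{-1}P$ onto $P$, so $B(P)=(N^\tau+F^{-1}P)/P$. This gives the dimension in rank one, hence in general. The kernel of $F$ is $(F^{-1}P\cap V^{-1}P)/P$, and (3) follows. Part (4) holds because $F$ is nilpotent on the subgroup.

For (5), let $m\in P$ and consider
$$y=\sum_{i\geq0}[t]^{p^{2i+1}}\tau^iV^{-1}m$$
over the perfection $R$ of $k[[t]]$. We have $(F-V)y=-[t]m$, and $y$ vanishes at $t=0$. So $y$ is an $R$-point of $B^0(P)$, and $\eps y\in P_1\otimes W(R)$. The map $W[[T]]\to W(R)$, $T\mapsto[t]$, is injective modulo $p$. We may therefore compare coefficients, and get $\eps\tau^iV^{-1}m\in P_1$ for all $i$.
\end{proof}

Let $N=N_2\oplus N_1$, where $N_1$ is the line spanned by a rational vector $z$. The lattices that meet $N_2$ in $P$ and project onto $\D z$ are exactly the lattices $P+\D(z+y)$, with a unique $y\in B(P)$.

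\begin{lemma}\label{lemhyp}
\begin{enumerate}
\item In a connected family of such lattices, with $P$ integral and $\langle P,z+y\rangle\subseteq W$, either all members or none are integral.
\item Let $\eps\in\End(N)$ with $\eps N_2\subseteq N_2$ and $\eps z\equiv cz\pmod{N_2}$, where $c\in\OD$. Let $H\subseteq B(P)$ be a connected $\OD$-submodule. Suppose that $\eps$ preserves $P+\D(z+y)$ for all $y$ in a dense subset of a coset of $H$. Then $(\eps-c)H=0$. If $c\notin\Z_p+p\OD$, then $FH=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $v=z+y$. The lattice is $P+Wv+WFv$, so the only remaining condition is $\gamma=\langle v,Fv\rangle\in W$. Modulo $W$ we have $\gamma\equiv\langle v,Vv\rangle=-\gamma^{\sigma^{-1}}$. So the class of $\gamma$ lies in the discrete set $\Q_{p^2}/\Z_{p^2}$.

(2) We have $(\eps-c)(z+y)\in P$ on the whole coset, and taking differences gives $(\eps-c)H=0$. As $\eps$ commutes with $\OD$, every commutator $[c,b]$ with $b\in\OD$ kills $H$. Write $c=c_0+c_1F$ with $c_i\in\Z_{p^2}$, and let $c\notin\Z_p+p\OD$. If $c_1$ is a unit, take for $b$ a generator of $\Z_{p^2}$ over $\Z_p$. Otherwise take $b=F$. In both cases $[c,b]$ is a uniformizer.
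\end{proof}

\subsection{Reduction along an isotropic line}
Let $N_0\subset N$ be an isotropic line. Write $N=N_0\oplus N'\oplus N_1$, where $N_1$ is an isotropic line dual to $N_0$ and $N'=(N_0\oplus N_1)^\perp$. For $M\in\cN_n$ put $M_0=M\cap N_0$ and $P=M\cap N_0^\perp$. Let $M'$ be the projection of $P$ to $N'$, and $M_1$ the projection of $M$ to $N_1$. Let $z\in N_1$ be a rational generator of the dual of $M_0$. Then $M_1=\D F^ez$ for some $e\geq0$. We have $M'\in\cN_{n-e}(N')$, and $K'=K(M')$ is a subquotient of $K(M)$.

The images of $M^\vee$ and $M$ in $N/N_0=N'\oplus N_1$ are
\begin{equation}\label{equx}
M'^\vee+\D(z+u)\qquad\text{and}\qquad M'+\D(F^ez+x),
\end{equation}
with unique $u\in B(M'^\vee)$ and $x\in B(M')$. The second is contained in the first. This means that $(u,x)$ lies in the group
$$G=\{(u,x)\in B(M'^\vee)\times B(M')\mid F^eu\equiv x \bmod M'^\vee\}.$$
The two projections of $G^0$ are $\OD$-submodules. By Lemma \ref{lemB}(1) and (2),
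\begin{equation}\label{eqdimG}
\dim G=g-2+\chi_e(K'),
\end{equation}
and
\begin{equation}\label{eqonto}
\begin{aligned}
&G^0\to B^0(M')\text{ is onto if }e=0,\\
&G^0\to B^0(M'^\vee)\text{ is onto if }\chi_e(K')=\chi(K').
\end{aligned}
\end{equation}

Conversely, fix $M_0,M',M_1$ and representatives of some $(u,x)\in G$. The lattice $P$ is dual to the first lattice in \eqref{equx}. Explicitly, $P=M_0+(1+\alpha_u)M'$, where $\alpha_u\colon N'\to N_0$ is the linear map whose graph is orthogonal to $z+u$ and $F(z+u)$. Then $M=P+\D(F^ez+x+y_0)$, where $y_0\in N_0/M_0$ solves
\begin{equation}\label{eqy}
(F-V)y_0\equiv\alpha_u((F-V)x)\pmod{M_0}.
\end{equation}
This is a system of Artin--Schreier equations. So the lattices obtained in this way are parametrized by an \'etale locally trivial $B(M_0)$-torsor over $G$. By Lemma \ref{lemhyp}(1), the integral ones form a union of connected components. Let $\cF_M$ be the component through $M$. It is irreducible of dimension $g-1+\chi_e(K')$, it is stable under $B^0(M_0)$, and it dominates a coset of $G^0$.

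On a dense open subset of $C$ the lattices $M_0$ and $M_1$ are constant, and $M\mapsto M'$ is a morphism. Let $C'\subseteq\cN(N')$ be the closure of its image. For general $M$ we have $\cF_M\subseteq C$, and therefore
\begin{equation}\label{eqdimC}
\dim C=\dim C'+g-1+\chi_e(K').
\end{equation}

\begin{prop}\label{proplift}
Let $M\in C$ be general. In every component of $\cN(N')$ containing it, $C'$ has codimension at most $\chi_e(K')$. If $\chi_e(K')\leq1$, then $C'$ is a component. Moreover $\dim C\geq\lfloor g^2/4\rfloor$, with equality if $n\leq1$.
\end{prop}

The lower bound for $\dim C$ is known; see \cite{Oo}.

\begin{proof}
Let $T$ be a small open neighbourhood of $M'$ in a component containing $C'$, with universal lattice $\cM$. Choose $i\geq1$ with $p^i\cM^\vee\subseteq\cM$, and consider
$$\Theta\colon(\cM^\vee/p^i)^2\times\cM/p^i\to\cM^\vee/p^i,\qquad(b,c,m)\mapsto F^eb-(F-V)c-m.$$
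This is a morphism of affine spaces over $T$, say of relative dimensions $3l$ and $l$. Over $M'$ its kernel has dimension $2l+\chi_e(K')$ and contains the point
$$\xi=((F-V)u,\;F^eu-x,\;(F-V)x).$$
A component $Y$ of $\Theta^{-1}(0)$ through $\xi$ has dimension at least $\dim T+2l$. So its image in $T$ has codimension at most $\chi_e(K')$. If $\chi_e(K')=1$, then $e\geq1$ and $\chi_1(K')=1$. Thus $\cM^\vee/(F\cM^\vee+V\cM^\vee+\cM)$ is a line bundle near $M'$, and $\Theta$ maps to zero in it. Then $\Theta^{-1}(0)$ is defined by $l-1$ equations, and $Y$ dominates $T$.

We claim that the image of $Y$ lies in $C'$. Choose a valuation ring $R$ with residue field $k$ and algebraically closed fraction field, and a dominant map $\Spec R\to Y$ sending the closed point to $\xi$. Lift $b$ and $c$ to $\cM_R^\vee$, with the given specializations. Since $\sigma^2-1$ is surjective on $W(R)$, we can solve $(F-V)u=b$ over $R$. After adding a rational vector, $u$ has the given specialization. Put $x=F^eu-c$, and solve \eqref{eqy} in the same way. We obtain a family of lattices over $R$ through $M$. It is integral by Lemma \ref{lemhyp}(1), so it lies in $C$. This proves the claim.

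The last assertion follows from \eqref{eqdimC} by induction, because $\lfloor(g-2)^2/4\rfloor+g-1=\lfloor g^2/4\rfloor$, and $\chi_e(K')=0$ if $n\leq1$.
\end{proof}

In particular $\dim C\geq g$ if $g\geq4$. We now describe the smaller components, except those with $(g,n)=(3,0)$, which are classical.

\begin{prop}\label{propsmall}
Let $g=2$, or let $g=3$, $n\geq1$ and $\dim C=2$. Then $C\cong\mathbb P^{g-1}$ consists of all lattices of a fixed colength between $F\Lambda$ and $\Lambda$, for a superspecial lattice $\Lambda$ with $\langle\Lambda,F\Lambda\rangle\subseteq W$. If $g=3$, then $n=1$.
\end{prop}
\begin{proof}
By \eqref{eqdimC}, $\cF_M$ is dense in $C$ and $\chi_e(K')=0$. We use Lemma \ref{lemB}(3) repeatedly.

(a) Suppose that $g=2$, or that $g=3$ and $e=0$. In the second case $B^0(M')\to B(M'^\vee)$ vanishes, so $u$ is constant and rational. In both cases $P$ is constant and superspecial. Hence $\cF_M$ consists of the lattices $P+\D(v+y)$ with $y\in F^{-1}P$, for a fixed rational $v$. Take $\Lambda=F^{-1}P+\D v$. Then $M/F\Lambda$ has length one.

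(b) Otherwise $g=3$, $e\geq1$ and $K'=0$. Then $Fu$ and $x=F^eu$ are rational. So $\Lambda=M+F^{-1}M_0$ is superspecial. It is integral, and $\Lambda/M$ has length one.

The members of $C$ generate $\Lambda$ and contain $F\Lambda$, so $\langle\Lambda,F\Lambda\rangle\subseteq W$.

Now suppose that $g=3$ and $n\geq2$. We construct a superspecial $\Lambda'$ with $\langle\Lambda',F\Lambda'\rangle\subseteq W$ such that $M$ and $F\Lambda'$ have colength one in $\tilde M=M+F\Lambda'$. In case (a), write $\Lambda=\Lambda_1\perp\Lambda_2$ with $\Lambda_1$ of rank one, hence integral. If $\Lambda_1$ is not self-dual, put $\Lambda'=F^{-1}\Lambda_1\perp\Lambda_2$. Otherwise $\Lambda_2$ is integral, since the only alternative $\Lambda_2^\vee=F\Lambda_2$ gives $n=1$. Then put $\Lambda'=\Lambda+\D F^{-1}w$, with $w\in\Lambda_2$ rational, primitive and isotropic. In case (b), $h$ induces a degenerate hermitian form on the three-dimensional $\F_{p^2}$-space underlying $\Lambda/F\Lambda$. Let $F\Lambda'/F\Lambda$ be spanned by a totally isotropic plane.

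Consider all pairs $(M,\tilde M)$ such that $M$ and $F\Lambda'$ have colength one in $\tilde M$. Here $\tilde M=F\Lambda'+Wv$ is integral, and $M$ is a hyperplane in $\tilde M/p\Lambda'$ containing $Fv$ and $Vv$. So these pairs are defined by two equations in a $\mathbb P^3$-bundle over $\mathbb P^2$. As $M$ determines $\tilde M$ unless $M=F\Lambda'$, we get $\dim C\geq3$, a contradiction.
\end{proof}

\section{Endomorphisms along a component}\label{secend}

For an orthogonal decomposition $N=N_+\perp N_-$, put $M_\pm=M\cap N_\pm$ and $M^\pm=\pr_\pm(M)$. We call $M$ \emph{split} if $M=M_+\oplus M_-$. We call it \emph{almost split along $N_-$} if
$$F\Lambda\subseteq M_-\subseteq M^-\subseteq\Lambda$$
for some superspecial lattice $\Lambda\subset N_-$. In that case $M$ is also almost split along the span of any orthogonal summand of $\Lambda$. Moreover $M^\vee$ is almost split along $N_-$, because $\pr_-(M^\vee)=(M_-)^\vee$. If $N_0,N_1\subseteq N_+$, then \eqref{equx} gives
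\begin{equation}\label{eqpr}
\pr_-(M)=\pr_-(M'+\D x),\qquad\pr_-(M^\vee)=\pr_-(M'^\vee+\D u).
\end{equation}

\begin{lemma}\label{lemsplit}
If $N_+$ and $N_-$ are non-zero, a general $M\in C$ is not split.
\end{lemma}
\begin{proof}
Suppose that it is. If $n=0$, then $\dim C\leq\lfloor g_+^2/4\rfloor+\lfloor g_-^2/4\rfloor<\lfloor g^2/4\rfloor$, where $g_\pm$ is the rank of $N_\pm$. This contradicts Proposition \ref{proplift}. So we may assume $K(M_+)\neq0$. Choose a homomorphism $\phi\colon M_-\to\soc K(M_+)$ with one-dimensional image. The graphs of $t\phi$ for $t\in k$ form a family of integral lattices through $M$, and they are not split for $t\neq0$.
\end{proof}

\begin{prop}\label{propline}
Assume $\dim C\geq g$. Let $R\subset\End(N)$ be a $*$-stable subring that preserves every $M\in C$ and an isotropic line $N_0$. Then $R$ acts on $N_0$ through $\Z_p+p\OD$.
\end{prop}
\begin{proof}
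Suppose not. By duality, $R$ does not act on $N/N_0^\perp$ through $\Z_p+p\OD$ either. Let $M$ be general. Lemma \ref{lemhyp}(2), applied to both lattices in \eqref{equx}, gives $FG^0=0$.

If $e\geq1$, we use $0\times K'[F-V]\subseteq G$ to get $\chi(K')=s(K')$, and hence $\chi_e(K')=\chi(K')$. So for every $e$ one of the maps in \eqref{eqonto} is onto, and $M'$ is superspecial by Lemma \ref{lemB}(3). Thus $C'$ is a point, and \eqref{eqdimC} gives $\chi_e(K')>0$. This means $e\geq1$ and $K'\neq0$. Therefore $B^0(M'^\vee)\times0\subseteq G^0$, and there is a line $N''\subseteq N'$ with $F^{-1}(M'\cap N'')\subseteq M'^\vee$.

For $\tilde M\in\cF_M$ put $P''=\tilde M\cap(N_0\oplus N'')$. The subgroup $B^0(P'')$ of $B(\tilde M\cap N_0^\perp)$ maps to zero in $B(M'^\vee)$. So translating the generator $F^ez+x+y_0$ of $\tilde M$ by this subgroup stays in $\cF_M$. By Lemma \ref{lemhyp}(2) we have $FB^0(P'')=0$, and $P''$ is superspecial. However, $P''$ is the graph of the restriction of $\alpha_u$ to $M'\cap N''$. As $u$ varies in a dense subset of a coset of $B^0(M'^\vee)$, this restriction takes uncountably many values, by Lemma \ref{lemB}(1). This is a contradiction.
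\end{proof}

The next result is needed for $p=3$. Its proof is where the jumps of $\dim G$ matter most.

\begin{prop}\label{propalmost}
Assume $\dim C\geq g$. Then a general $M\in C$ is not almost split along a line $N_-$.
\end{prop}
\begin{proof}
Suppose that it is. By Lemma \ref{lemsplit} we have $M^-=\D v$ and $M_-=\D Fv$ for a rational vector $v$. Every member of $C$ contains $Fv$ and projects into $\D v$. Since $h(Fv,v)\in\OD$ and $h(v,v)\in\Q_p$, the lattice $M^-$ is integral. Put $K_+=K(M_+)$. Then $M=M_++\D(v+w)$ with $0\neq w\in\soc K_+$.

\smallskip\noindent\emph{Step 1.}
By Lemma \ref{lemhyp}(1), we stay in $C$ if we replace $w$ by any element of $K_+[F-V]^0$. The new lattice contains $Fv$, so $F$ kills this group. Hence
\begin{equation}\label{eqstep}
\chi(K_+)=s(K_+)=:a.
\end{equation}
We may also assume that $w$ is general in $\soc K_+$. This step did not use $\dim C\geq g$.

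As $\dim C\geq g$, we have $g\geq3$ and can choose $N_0,N_1\subseteq N_+$. Let $L$ be the projection of $M_+\cap N_0^\perp$ to $N'$, and put $Z=K(L)$. This is a subquotient of $K_+$, so $\chi(Z)\leq a$. The lattice $L\oplus M_-$ has colength at most one in $M'$.

\smallskip\noindent\emph{Step 2: $M'$ is not split.}
Suppose $M'=M'_+\oplus M'_-$. If $e\geq1$ and $M'_-$ is not self-dual, then $G^0$ contains $B^0((M'_-)^\vee)\times B^0(M'_-)$. By \eqref{eqpr} we get $M_-\subsetneq M'_-\subsetneq M^-$, which is absurd. This settles the case $g=3$, in which $N'=N_-$ and $\chi_e(K')>0$.

Let $g\geq4$. By Lemma \ref{lemsplit}, $C'$ is not a component, so $\chi_e(K')\geq2$ by Proposition \ref{proplift}. In particular $e\geq1$. So $M'_-$ is self-dual, and hence equals $M^-$. Then $v\in M+N_0$, and $w$ lies in the image of $F^{-1}M_0$. As $w$ is general, $a=1$. But $K'=K(M'_+)$ is a subquotient of $Z$, so $\chi(K')\leq1$, a contradiction.

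\smallskip\noindent\emph{Step 3: a chain of equalities.}
By Step 2, $M'\cap N_+=L$ and $M'=L+\D(v+w')$. Here $w$ has a representative in $N_0^\perp$, and $w'\in\soc Z$ is its image. Since $w$ is general, $w\mapsto w'$ is a linear map on all of $\soc K_+$. Its kernel lies in the image of $F^{-1}M_0$, so its rank is at least $a-1$.

Put $Q=(M'^\vee\cap N_+)/L$. This is a submodule of $K'$, and it is also the annihilator of $w'$ in $Z$. We have $\pr_-(M)=\pr_-(M')$ and $\pr_-(M^\vee)=\pr_-(M'^\vee)$, for all members of $\cF_M$. By \eqref{eqpr},
\begin{equation}\label{eqnogain}
G^0\subseteq B(M'^\vee\cap N_+)\times B(L).
\end{equation}
As in \eqref{eqdimG}, the intersection of $G$ with the right hand side has dimension $g-3+\chi_e(Q)$. Thus $\chi_e(Q)=\chi_e(K')+1$, and in particular $e\geq1$. Lemma \ref{lemchi} gives
\begin{gather*}
\chi(Q)\geq\chi_e(Q)=\chi_e(K')+1\geq\chi_1(K')+1\geq s(Q)+1,\\
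\chi(Q)-s(Q)\leq\chi(Z)-s(Z)\leq a-(a-1).
\end{gather*}
So equality holds throughout:
\begin{equation}\label{eqall}
\begin{gathered}
\chi(Z)=a,\qquad s(Z)=a-1,\\
\chi(Q)=\chi_e(Q),\qquad\chi_e(K')=\chi_1(K')=s(Q)\leq a-1.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
If $a\leq2$, then $C'$ is a component by Proposition \ref{proplift}. Applying \eqref{eqstep} to $C'$ gives $\chi(Z)=s(Z)$, contrary to \eqref{eqall}.

If $a\geq3$, choose two general vectors $w$ with linearly independent images $w'$. The corresponding modules $Q_1,Q_2$ satisfy $Q_1+Q_2=Z$ and $F^eQ_i\subseteq(F-V)Q_i$. Hence $\chi_e(Z)=\chi(Z)>s(Z)=\chi_1(Z)$, and so $e\geq2$. Now $\chi_e(K')=\chi_1(K')$ implies $\chi_e(K')=\chi(K')$, by Lemma \ref{lemchi}(2). By \eqref{eqonto}, $G^0$ maps onto $B^0(M'^\vee)$. This contradicts \eqref{eqnogain}.
\end{proof}

\section{Proof of Theorem \ref{thmodd}}\label{secodd}

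\subsection{Components of dimension at least $g$}
The following local statement implies Theorem \ref{thmodd} for $g\geq4$, and the first assertion of Theorem \ref{thmtwo}.

\begin{thm}\label{thmlocal}
Assume $\dim C\geq g$, and let $j\in J$ be an element of finite order fixing $C$. If $p$ is odd, then $j=\pm1$. If $p=2$, then the order of $j$ is a power of $2$, and $j^2\neq-1$.
\end{thm}

We begin with a lemma that holds for all components.

\begin{lemma}\label{lemfive}
Let $g\geq2$ and $p\geq5$. No element $j\in J$ of order $p$ fixes $C$.
\end{lemma}
\begin{proof}
Put $\eps=j-1$, let $M$ be general, and consider the $\OD$-lattice $\Lambda=F^{-1}(M\cap N^\tau)$. For any isotropic line $N_0$, the sum of the $B^0(M_0)$-translates of $M$ is $M+F^{-1}M_0$. So $j$ preserves this lattice, and it acts trivially on the one-dimensional quotient by $M$. Hence $\eps y\in F\Lambda$ for every isotropic $y\in\Lambda$. We show that $\eps^3\Lambda\subseteq p\Lambda$. This is impossible, since $\eps$ has an eigenvalue of valuation $1/(p-1)$.

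Suppose first that $\Lambda$ has a hyperbolic orthogonal summand with isotropic basis $y_1,y_2$, such that $h(y_1,y_2)$ generates the ideal $I=h(\Lambda,\Lambda)$. The reduced trace maps $I$ onto $I\cap\Q_p$. So for $y$ in the orthogonal complement, some $y+y_1+cy_2$ with $c\in\OD$ is isotropic. Thus $\eps\Lambda\subseteq F\Lambda$, which suffices.

Otherwise $\Lambda=\OD v\perp\Lambda_2$ with $h(\Lambda_2,\Lambda_2)\subseteq bF\OD$, where $b=h(v,v)$. The sublattice
$$\Lambda_1=\OD Fv\perp\Lambda_2=\{y\in\Lambda\mid h(y,\Lambda)\subseteq bF\OD\}$$
is $j$-stable of colength one, so $\eps\Lambda\subseteq\Lambda_1$. For $y\in\Lambda_1$ we have $h(y,y)\in bp\Z_p$. So for $y\in\Lambda_2$ some $y+cFv$ with $c\in\OD$ is isotropic, and $\eps\Lambda_1\subseteq F\Lambda$. Finally, $\eps^*\eps v\in F\Lambda$ and $h(\eps^*\eps v,v)=h(\eps v,\eps v)\in bp\Z_p$, so $\eps^*\eps v\in F\Lambda_1$. Since $\eps^*=-j^{-1}\eps$, we get $\eps^2\Lambda\subseteq F\Lambda_1$ and $\eps^3\Lambda\subseteq p\Lambda$.
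\end{proof}

Suppose that a quadratic field $\Q_p(\eps)$ acts on a sub-isocrystal $N_-$ of rank $r$. Choose an embedding of this field into $D$, sending $\eps$ to $\varpi$, and put
$$U=\{y\in N_-^\tau\mid\eps y=\varpi y\}.$$
Since the field splits $D$, the space $U$ has dimension $2r$ over $\Q_p$. A non-zero $y\in U$ with $h(y,y)=0$ spans an $\eps$-stable isotropic line. Such a $y$ exists if $r\geq3$, because quadratic forms over $\Q_p$ in at least five variables are isotropic.

\begin{proof}[Proof of Theorem \ref{thmlocal}]
We have $g\geq3$.

\smallskip\noindent\emph{Step 1: order prime to $p$.}
Let $j\neq\pm1$ have order prime to $p$. Then $\Z_p[j]$ is a product of unramified discrete valuation rings. Suppose that it has a primitive idempotent $\eps\neq1$. By Lemma \ref{lemsplit} we have $\eps^*\neq\eps$, so $\eps^*\eps=0$ and $\eps N$ is totally isotropic. For a line $N_0\subseteq\eps N$, the idempotent is $1$ on $N_0$ and $0$ on $N/N_0^\perp$. This contradicts Lemma \ref{lemhyp}(2) with $H=B^0(M_0)$.

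So $\Z_p[j]$ is a domain. It has the non-trivial involution $*$, hence contains $\Z_{p^2}$. This subring preserves an isotropic line, contrary to Proposition \ref{propline}.

If $p=2$ and $j^2=-1$, the same proposition applies to $\Z_2[j]$, because $j-1$ has valuation $1/2$. By Lemma \ref{lemfive}, it only remains to exclude elements of order $p=3$.

\smallskip\noindent\emph{Step 2: order $p=3$.}
Put $N_+=\ker(j-1)$, $N_-=\ker(j^2+j+1)$ and $\eps=j-j^{-1}$. Then $\eps^2=-3$ on $N_-$, and $\eps M^-\subseteq M_-$ for all $M\in C$. Define $U$ using $\varpi=cF$, where $c\in\Z_9$ and $cc^\sigma=-1$. Then $h$ is a hermitian form on $U$ over $\Q_3(\varpi)$. It is anisotropic by Proposition \ref{propline}, so $N_-$ has rank at most two. Rank one is excluded by Proposition \ref{propalmost}. So the rank is two.

The operator $\Phi=\eps^{-1}\varpi$ on $N_-$ is $\sigma$-linear, with $\Phi^2=\tau$ and fixed space $U$. Let $M$ be general, and consider the tree of $W[\eps]$-lattices in $N_-$. The lattices $M^-$ and $\Phi M^-$ have the same volume, and $\eps\Phi M^-=FM^-\subseteq M^-$. So their distance is $0$ or $2$. Since $\Phi$ has a fixed vertex, it fixes their midpoint $\Lambda=M^-+\Phi M^-$. As $U$ is anisotropic and $p$ is odd, $\Lambda\cap U$ has an orthogonal basis $y_1,y_2$ \cite{Ja}. Thus $\Lambda=\D y_1\perp\D y_2$ and $\eps\Lambda=F\Lambda$.

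By Proposition \ref{propalmost}, $M_-$ does not contain $\eps\Lambda$. In particular $M^-\neq\Lambda$, so
$$M^-=\eps\Lambda+Wv,\qquad v=y_1+ty_2,\qquad t\bmod3\notin\F_3.$$
Neither $FM^-$ nor $VM^-$ equals $\eps M^-$, so $M^-/\eps M^-\cong\E/p$. Its only submodule of length one is $\eps\Lambda/\eps M^-$. Hence $M_-=\eps M^-$.

Suppose that $M^-$ is integral. Then so is $M^+$, and $M$ is the fibre product of two surjections $q_\pm\colon M^\pm\to\E/p$. Let $q_-$ vary in its connected component of $\Hom_\D(M^-,\E/p)$. The fibre products lie in $C$, so all these homomorphisms kill $\eps M^-$. By duality, $\Hom_\D(M^-,\E/p)$ is the $p$-torsion of $B((M^-)^\vee)$, which has dimension $2$ by Lemma \ref{lemB}(4). But $\End_\D(\E/p)$ has dimension $1$, a contradiction.

So $M^-$ is not integral, and neither is $\Lambda$. Put $h_i=h(y_i,y_i)$. Pairing $v$ with $\eps v$ and with $p\Lambda$, which lie in $M_-$, gives $h_1+t^2h_2\in W$ and $ph_i\in W$. Hence both $h_i$ have valuation $-1$, and $t^2\bmod 3\in\F_3$. This forces $t^2\equiv-1$ and $h_1/h_2\equiv1\pmod3$. We may then take $t=\sqrt{-1}\in\Z_9$. Now $\eps v\in M$ is rational, and $h(\eps v,\eps v)=3(h_1+h_2)$ is a unit. So $\D\eps v$ is self-dual and splits off from $M$, contrary to Lemma \ref{lemsplit}.
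\end{proof}

\subsection{The remaining components}
Let $p$ be odd, and suppose that $j\in\Gamma\setminus\{\pm1\}$ fixes $C$. By Theorem \ref{thmlocal} and Proposition \ref{propsmall}, either $g=2$, or $g=3$ and $n\leq1$. We show that we are in one of the cases listed in Theorem \ref{thmodd}.

\smallskip\noindent\emph{Case 1: $n\geq1$.}
Let $\Lambda$ be as in Proposition \ref{propsmall}. Then $j$ acts on $\Lambda/F\Lambda$ by a scalar $c\in\F_{p^2}$. Suppose $p\equiv1\pmod{12}$. The order of $j$ is prime to $p$ by Lemma \ref{lemfive}, so its eigenvalues are $[c]$ and $[c^p]$. Its characteristic polynomial has integer coefficients, so $c^{12}=1$ and $c\in\F_p$. Then $j$ is a scalar, hence $\pm1$, a contradiction.

\smallskip\noindent\emph{Case 2: $g=3$ and $n=0$.}
This case does not occur. For $d=1$ this is proved in \cite{KYY}, and we give a local argument. By \cite[\S9.4]{LO}, there is a superspecial $\Lambda$ with $\Lambda^\vee=p\Lambda$ such that a dense open subset of $C$ has the following description. It consists of all $M=\D v$, where $v\in\Lambda$ maps to a non-rational point of the Fermat curve $p\langle v,Fv\rangle\equiv0\pmod p$ of degree $p+1$ in $\mathbb P(\Lambda/F\Lambda)$. Moreover $M\cap F\Lambda=WFv+WVv+p\Lambda$.

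Thus $j$ acts on $\Lambda/F\Lambda$ by a scalar $c$, and $c^{p+1}=1$. We have $(j-[c])v\in M\cap F\Lambda$, and this lattice does not change if we add an element of $F\Lambda$ to $v$. As $j$ acts on $F\Lambda/p\Lambda$ by $c^p$, we get $c^p=c$. So $c=\pm1$, and we may assume that $c=1$ and that $j$ has order $p$. Then $\eps=j-j^{-1}$ maps $\Lambda$ into $F\Lambda$, and $p\langle y,\eps y'\rangle$ defines a symmetric bilinear form on $\Lambda/F\Lambda$. Its quadratic form vanishes on the Fermat curve, so it is zero. Hence $\eps\Lambda\subseteq p\Lambda$. This is impossible, because $\eps$ has an eigenvalue of valuation $1/(p-1)$.

\smallskip\noindent\emph{Case 3: $g=2$ and $n=0$.}
Here $\Lambda^\vee=F\Lambda$, so $\Lambda$ has no orthogonal basis and $\Lambda/F\Lambda$ is a symplectic plane. On this plane $j$ acts by a scalar, which must be $\pm1$. So we may assume that $j$ acts trivially and has order $p$. Then $p=3$ by Lemma \ref{lemfive}. Use the notation of Step 2 above. Since $\eps\Lambda\subseteq F\Lambda$, the projection $-\eps^2/3$ onto $N_-$ preserves $\Lambda$. Hence $N=N_-$, and $\Lambda$ is $\Phi$-stable. As $\Lambda$ has no orthogonal basis, $U$ is isotropic.

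Let $\omega$ be a primitive cube root of unity. The ring $\Z[\omega]$ acts on $E$, and through $j$ on $A=A_M$. Choose an orthogonal basis of the hermitian plane $\Hom_{\Z[\omega]}(E,A)\otimes\Q$. It gives an equivariant isogeny $\phi\colon E^2\to A$ with $\phi^*\lambda_M=\diag(m_1,m_2)$, and $m_1m_2=d\deg\phi$. Up to a scalar, $U$ is the diagonal form with entries $m_1,m_2$. As it is isotropic, $-m_1m_2$ lies in the norm group $3^\Z(1+3\Z_3)$ of $\Q_3(\omega)$. So does $\deg\phi$, because its prime-to-$3$ part is the order of a finite $\Z[\omega]$-module. Therefore $d\equiv2\pmod3$.

\subsection{The exceptions occur}
Let $p\not\equiv1\pmod{12}$ and $p\mid d$. We can choose $E$ with an automorphism $\zeta$ of order $3$ or $4$. Let $\Lambda$ be the Dieudonn\'e module of $E^g$, with $\lambda_0=\diag(d/p,1,\dots,1)$. The diagonal action of $\zeta$ on $\Lambda/F\Lambda$ is scalar. So $\zeta$ fixes the space $\mathbb P^{g-1}\subseteq\cN_n$ of sublattices of colength one. If $g=2$, or if $g=3$ and $n=1$, this is a component of maximal dimension. By Lemma \ref{lemred}, the conjecture fails.

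Let $p=3$, $g=2$ and $d\equiv2\pmod3$. Put $\pi=\sqrt{-3}\in\Z[\omega]\subset\End(E)$ and
$$\lambda_0=\begin{pmatrix}3&\pi\\-\pi&d+1\end{pmatrix}.$$
This matrix is hermitian, positive definite, of determinant $3d$, and divisible by $\pi$. So the Dieudonn\'e module $\Lambda_0$ of $E^2$ satisfies $\Lambda_0^\vee=F^{-1}\Lambda_0$. The lattices strictly between $\Lambda_0$ and $\Lambda_0^\vee$ form a component $\mathbb P^1$ of $\cN_0$, and $\omega$ fixes it. This proves Theorem \ref{thmodd}.\qed

\section{The case $p=2$}\label{sectwo}

Let $p=2$ and $g\geq5$. Suppose that the subgroup of $\Gamma$ fixing $C$ is larger than $\{\pm1\}$. By Theorem \ref{thmlocal}, it contains an involution $j\neq\pm1$. Let $N_\pm$ be its eigenspaces. Replacing $j$ by $-j$ if necessary, we may assume that their ranks satisfy $g_+\geq g_-$. Put $\eps=1-j=2\pr_-$, choose $N_0,N_1\subseteq N_+$, and let $M\in C$ be general. By Lemma \ref{lemhyp}(2), $\eps$ kills $G^0$. If $G^0$ maps onto $B^0(L)$, where $L$ is $M'$ or $M'^\vee$, then Lemma \ref{lemB}(5) gives
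\begin{equation}\label{eqtwo}
\eps F^{-1}L_\tau\subseteq L.
\end{equation}
We derive a contradiction in each case of Theorem \ref{thmtwo}.

\subsection{Proof of (1)}
If $a(M)=1$, then $a(P)=1$ by Lemma \ref{lemB}(3). So $a(M')=a(M'^\vee)=1$. By Lemma \ref{lemB}(3) and (4), a connected $F$-stable subgroup of $B(M'^\vee)$ of dimension $i$ equals $(\ker F^i)^0$. Hence one of $F^eB^0(M'^\vee)$ and the image of $B^0(M')$ contains the other. So one projection of $G^0$ is onto, and \eqref{eqtwo} holds.

For a lattice $L$ of rank $r$ with $a(L)=1$, the largest $\tau$-stable sublattice is $F^{r-1}L_\tau$ \cite[Lemma 3.3]{V2}. With $r=g-2$ we get $\eps L_\tau\subseteq F^{g-2}L_\tau$. As $\eps$ has the eigenvalue $2$, this forces $g\leq4$.

\subsection{Proof of (2)}
The hypothesis says that $K=K(M)$ is generated by two elements over $W$. Suppose $n\geq2$, so that $pK\neq0$. If $FK\subseteq pK$, then $pK=VFK\subseteq VpK$, which is impossible as $V$ is nilpotent. The same applies with $F$ and $V$ exchanged. Hence $K/pK\cong\E/p$ and $\chi_1(K)=\chi_2(K)=1$. By Lemma \ref{lemchi}(2), we have in all cases
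$$n\leq1\quad\text{or}\quad\chi(K)\leq1.$$
This condition passes from $M$ to $M'$. It implies that $\chi_e(K')\leq1$, so $C'$ is a component. It also implies that one of the conditions in \eqref{eqonto} holds.

By \eqref{eqtwo}, $L$ is almost split along $N_-$, with $\Lambda=\pr_-(L_\tau)$. So $M'$ and $M'^\vee$ are almost split along some $N''\subseteq N_-$ of rank one or two. Since $g\geq6$, we can repeat the reduction for $C'$, with a pair of isotropic lines orthogonal to $N''$. We get a general point $M''$ of a component $C''$ in rank $g-4\geq2$. The new group $G^0$ maps onto $B^0(L'')$, where $L''$ is $M''$ or its dual.

Let $\Lambda\subset N''$ be the superspecial lattice belonging to $M'$ or to $M'^\vee$, respectively, and let $\pr$ be the projection to $N''$. Then $F\Lambda\subseteq L''$. By \eqref{eqpr}, the map $\pr\colon L''\to\Lambda$ kills $B^0(L'')$. So $\pr(L'')\subseteq F\Lambda$ by Lemma \ref{lemB}(5). Thus $M''$ has a superspecial orthogonal summand spanning $N''$. This contradicts either Lemma \ref{lemsplit} or $\dim C''>0$.

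\subsection{Proof of (3)}
Apply the reduction $\lfloor g/2\rfloor$ times, with the first $r=\lfloor g_+/2\rfloor$ pairs of isotropic lines in $N_+$. We obtain lattices $M=M^{(0)},M^{(1)},\dots$ and integers $e_1,e_2,\dots$. Here $K(M^{(i)})$ has length $2n_i$, where $n_i=n_{i-1}-e_i$. Let $C^{(i)}$ be the closure of the set of $M^{(i)}$ for general $M\in C$, and put $c_i=\chi_{e_i}(K(M^{(i)}))$. By \eqref{eqdimG},
\begin{equation}\label{eqsteps}
\dim C^{(i-1)}-\dim C^{(i)}\leq g-2i+1+c_i.
\end{equation}
We have $c_i\leq2n_i$, and $c_i=0$ if $e_i=0$. Hence $\sum c_i\leq n(n-1)$.

Let $\pr$ be the orthogonal projection to a non-isotropic line in $N_-$. For $0\leq i\leq r$ the lattices $\pr(M^{(i)})$ decrease and contain $\pr(\eps M)=2\pr(M)$. So they change at most twice. Thus there are at least $r-n-2$ indices $i$ with $e_i=0$ and $\pr(M^{(i-1)})=\pr(M^{(i)})$. At such a step $G\cong B(M^{(i)})$, and by \eqref{eqpr} the parameter $x$ lies in the kernel of $B(M^{(i)})\to B(\pr M^{(i)})$. This kernel has codimension one, so \eqref{eqsteps} is strict. Summing over $i$ gives
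$$\lfloor g^2/4\rfloor\leq\dim C\leq\lfloor g^2/4\rfloor+n(n-1)-(r-n-2).$$
Therefore $r\leq n^2+2$, and $g\leq2g_+\leq4r+2\leq4n^2+10$.

\subsection{Counterexamples}
Let $n=1$, $\lambda_0=\diag(d/2,1,\dots,1)$ and $j=\diag(-1,1,\dots,1)$. The Dieudonn\'e module $\Lambda$ of $E^g$ is self-dual. As $j\equiv1\pmod2$, it fixes every lattice between $F\Lambda$ and $F^{-1}\Lambda$. By Lemma \ref{lemred} and Proposition \ref{proplift}, it suffices to find a family of such lattices in $\cN_1$ of dimension $\lfloor g^2/4\rfloor$. For $g=2,3$, take the sublattices of colength one in $\Lambda$. For $g=4,5$, choose in turn
\begin{itemize}
\item a non-rational one-dimensional subspace $X\subset F^{-1}\Lambda/\Lambda$ orthogonal to $FX\subset\Lambda/F\Lambda$, which takes $g-2$ parameters;
\item a subspace $Y\subset\Lambda/F\Lambda$ of codimension two with $FX+VX\subseteq Y\subseteq X^\perp$, which takes $g-4$ parameters;
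\item a lift $v$ of a fixed generator of $X$, modulo the preimage $\tilde Y\subset\Lambda$ of $Y$, which takes two parameters.
\end{itemize}
The lattices $\tilde Y+Wv$ are distinct and lie in $\cN_1$. They form a family of dimension $2g-4=\lfloor g^2/4\rfloor$.

For $n=2$ we first show that $\dim\cN_2\leq\lfloor g^2/4\rfloor+1$. We claim that $FK(M)\neq0$ for general $M$ on any component of $\cN_1$. This is clear for $g=1$, and it follows by induction if $e=0$, since then $K(M)\cong K'$. If $e=1$, let $w$ be a rational generator of $F^{-1}M_0$, and let $\xi\in M^\vee$ lift $z$. The number $\beta=\langle z,w\rangle$ has valuation $-1$. If $y_0$ is translated by $[t]w$, the new dual lattice contains $\xi+[t']F^{-1}w$, where $t'\equiv t\beta/\beta^\sigma$. This changes $\langle\xi,F\xi\rangle$ by $[t']^p\beta-[t']\beta^\sigma$. So for general $t$ this pairing is not in $W$, and the claim follows.

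Now use \eqref{eqdimC} for a component of $\cN_2$. We have $\chi_e(K')=0$ unless $e=1$. If $e=1$, then $C'\subseteq\cN_1(N')$ and $\chi_1(K')\leq2$. By the claim, equality implies that $C'$ is not a component. The bound follows by induction.

Finally let $n=2$ and $g=6$. Take $\lambda_0$ diagonal and $j=\diag(-1,-1,1,1,1,1)$. Both eigenspaces have even rank, so there is a split superspecial lattice $\Lambda$ with $\Lambda^\vee=F\Lambda$. Then $j$ fixes every lattice between $p\Lambda$ and $\Lambda$. Choose an isotropic plane $X$ in the symplectic space $\Lambda/F\Lambda$, a hyperplane $Y\subset F\Lambda/p\Lambda$ containing $FX+VX$, and a lift of $X$ modulo $Y$. These data give a family in $\cN_2$ of dimension at least $7+1+2=10$, which is the maximum. This completes the proof of Theorem \ref{thmtwo}.\qed

\end{document}
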